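\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Four-dimensional Hawking radiation from the central charges and the AdS/CFT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two dimensions the Hawking flux of a conformal field theory is fixed by its central charge. We find a four-dimensional counterpart of this law for the energy exchanged by two hyperbolic black holes whose exterior is nearly conformally flat. For every conformal theory, at any coupling, the flux per unit area is $c\,(\kappa_1^2-\kappa_2^2)/8\pi^2$ to first order in the Weyl curvature, where $\kappa_i$ are the surface gravities. The second-order term is obtained in closed form for an arbitrary radial profile, and it depends only on the three coefficients of the three-point function of the energy-momentum tensor. The first-order law is also given in every dimension. The flux computed from AdS$_5$ equals, at both orders, the thermal flux of the free fields of $\mathcal N=4$ super-Yang-Mills theory, and the comparison gives the Hawking temperature.
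\end{abstract}

\maketitle

\section{Introduction}

The temperature of a black hole is the same for all quantum fields \cite{Hawking}, but its luminosity is not. For free fields the luminosity follows from the greybody factors \cite{Page,KV}. A strongly interacting theory has no such description, and finding how much it radiates is a problem of nonequilibrium field theory.

Two-dimensional conformal field theories (CFTs) are an exception, because the trace anomaly fixes their flux to be $c\kappa^2/48\pi$ \cite{CF}; see also \cite{BD,FM}. D\'iaz \cite{Diaz} recovered this flux from the AdS/CFT correspondence \cite{Maldacena} and identified the temperature by comparing it with thermal scalar and Dirac radiation. He proposed, as a test of the duality, to repeat the comparison in four dimensions with the fields of $\mathcal N=4$ super-Yang-Mills theory.

In four dimensions much less is known. Anomaly-induced actions leave a conformally invariant part of the effective action undetermined \cite{BFS,LL}. In holographic theories the radiation is carried by a bulk horizon called a black funnel \cite{HMR}, and funnels with a flux have been studied numerically, in a hydrodynamic limit and at large dimension \cite{FMS,Santos,LSW}. Results valid for all CFTs exist for other quantities on Rindler and hyperbolic space, such as derivatives of R\'enyi entropies \cite{Renyi} and the viscosity of Unruh radiation \cite{Viscosity}. We borrow from these works the idea of expanding around a state which is conformal to the vacuum. To our knowledge, no formula for a Hawking flux valid for an arbitrary interacting CFT has been given above two dimensions. Here we obtain one, for hyperbolic horizons and through second order in the Weyl curvature, and we use it to carry out the test proposed in \cite{Diaz}.

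Section II describes the black holes, states the result and shows why it can depend only on the central charges. The holographic flux is computed in section III. Section IV contains the radiation calculation, which completes the derivation for all CFTs without using the duality, and the identification of the temperature. Consequences and limitations are discussed in the last section.

\section{The energy-momentum tensor}

\subsection{Hyperbolic black holes and the Hawking flux}

Let $d=n+2\geq3$, and let $d\Sigma_n^2$ be the unit metric on the hyperbolic space $H^n$. Up to a Weyl factor, a static metric with this symmetry is
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+d\Sigma_n^2 .
\end{equation}
We take
\begin{equation}\label{profile}
f=(1-r^2)\,[1+\epsilon\,q(r)],
\end{equation}
with $q$ an arbitrary smooth function. Any small deformation of $1-r^2$ takes this form after an affine change of $r$ and a rescaling of $t$. There are two horizons, at $r=\mp1$, with surface gravities $\kappa_{1,2}=|f'(\mp1)|/2$. The Gaussian curvature of the $(t,r)$ plane is
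\begin{equation}
K=-\tfrac12 f''\equiv1+\delta K ,
\end{equation}
and in four dimensions the Weyl tensor is proportional to $\delta K$.

An example is the hyperbolic Schwarzschild-AdS$_4$ black hole, with $-g_{tt}=R^2-1-2M/R$. Dividing its metric by $R^2$ and setting $|r|=1/R$ gives $f=1-r^2-2M|r|^3$. Two such black holes of small mass, joined at $r=0$ by transparent boundary conditions, are thus described by (\ref{metric}).

For $\epsilon=0$ the spacetime is $dS_2\times H^n$. With $r=\tanh x$ its metric is
\begin{equation}
ds^2=\frac{-dt^2+dx^2+\cosh^2\!x\,d\Sigma_n^2}{\cosh^2x},
\end{equation}
which is conformal to $\mathbb R\times H^{d-1}$ and hence to a Rindler wedge \cite{CHM}. We start in the state conformal to the Minkowski vacuum. In the time $\tau$ defined by $dt=d\tau+r\,dr/f$, the metric (\ref{metric}) reads
\begin{equation}
ds^2=-f\,d\tau^2-2r\,d\tau\,dr+\frac{dr^2}{1+\epsilon q}+d\Sigma_n^2 ,
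\end{equation}
and we switch $q$ on smoothly during a finite interval of $\tau$. The metric stays smooth across both future horizons, so this prepares a state of the Unruh type. The Hawking flux from the first horizon to the second, per unit area of $H^n$, is
\begin{equation}\label{flux}
\Phi=-\lim_{\tau\to\infty}\langle T^r{}_t\rangle .
\end{equation}
We make the usual assumption of response theory, that this limit may be taken order by order in $\epsilon$.

The metric (\ref{metric}) is invariant under $t\to-t$ combined with a reflection of $H^n$, a map which preserves orientation. Therefore every tensor built locally from the metric has a vanishing $rt$ component. In particular, counterterms and the Weyl anomaly do not affect $\Phi$, which is the same in all static conformal frames with the symmetry of $H^n$.

\subsection{The central charges and the energy-momentum tensor}

We use two known facts about unitary CFTs. First, the two-point function of $T_{\mu\nu}$ is a universal tensor times a constant $C_T$. For a conformal scalar
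\begin{equation}\label{CTscalar}
C_T=\frac{d\,\Gamma(d/2)^2}{4\pi^d(d-1)},
\end{equation}
and in four dimensions $C_T=40c/\pi^4$, where $c$ is the coefficient of the squared Weyl tensor in the anomaly \cite{OP}. Second, in four dimensions the three-point function is a linear combination of those of a free scalar, a Dirac field and a Maxwell field. The same coefficients $n_s,n_D,n_v$ also reproduce the two-point function \cite{OP,Zhiboedov}. They are usually traded for the parameters $c,t_2,t_4$ of \cite{HM}:
\begin{equation}\label{charges}
120\,c=n_s+6n_D+12n_v,\qquad 4c\,t_2=n_D-2n_v,\qquad 16c\,t_4=n_s-4n_D+2n_v .
\end{equation}

Our main result is that, for every four-dimensional CFT,
\begin{equation}\label{main}
\Phi=\frac{c}{8\pi^2}\,(\kappa_1^2-\kappa_2^2)\left[1+\int_{-1}^{1}\!dr\;\delta K\left(w_1+\frac{t_2}{6}\,w_2+\frac{2t_4}{15}\,w_3\right)\right]+O(\epsilon^3).
\end{equation}
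The weights are bounded elementary functions, independent of the theory:
\begin{equation}\label{weights}
w_k=\vartheta(1-\vartheta)^kL,\qquad L=\frac{\operatorname{artanh}r}{r},\qquad \vartheta=\frac{1-r^2}{2r}\frac{d}{dr}.
\end{equation}
For instance,
\begin{equation}\label{w1}
w_1=\frac{3-r^2-(1-r^2)(3+r^2)L}{4r^4}=\sum_{j=0}^\infty\frac{4(j+1)\,r^{2j}}{(2j+1)(2j+3)(2j+5)} .
\end{equation}
For every CFT in any dimension $d\geq3$ we shall also show that
\begin{equation}\label{alld}
\Phi=\frac{\pi^{d/2}\,C_T}{2^{d-1}\,d(d+1)\,\Gamma(d/2)}\,(\kappa_1-\kappa_2)+O(\epsilon^2).
\end{equation}
At $d=2$, where $C_T=c/2\pi^2$, this expression is the linearization of the known flux $c(\kappa_1^2-\kappa_2^2)/48\pi$.

The first step is to reduce the problem to free fields. At finite $\tau$, the past of an exterior point meets the support of the deformation in a compact part of the wedge. Hence $\langle T_{\mu\nu}\rangle$ at that point is the response of the Minkowski vacuum to a compactly supported change of metric. Let $\Delta_{\mu\nu}$ be the response of the given theory minus the combination of the three free responses with coefficients $n_s,n_D,n_v$. Through second order, the kernels of $\Delta_{\mu\nu}$ are differences of retarded products of two or three energy-momentum tensors.

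At distinct points these products are Wightman functions multiplied by step functions, so they cancel in $\Delta_{\mu\nu}$. When exactly two of three points coincide, the kernel is the two-point function of $T_{\mu\nu}$ with a contact term of dimension $d$. Only $T_{\mu\nu}$ and its descendants overlap with $T_{\mu\nu}$, and the descendants have too large a dimension. The coefficient of $T_{\mu\nu}$ in the contact term is fixed by the Ward identities \cite{OP}. This contribution is then a universal multiple of $C_T$, and it cancels too.

What remains is supported where all points coincide. Thus $\Delta_{\mu\nu}$ is a local covariant tensor, and $\Delta^r{}_t=0$ once the metric has become static. We conclude that
\begin{equation}\label{reduction}
\Phi=n_s\Phi_s+n_D\Phi_D+n_v\Phi_v+O(\epsilon^3).
\end{equation}
At first order only the two-point function enters, so in any dimension $\Phi/C_T$ is the same for all CFTs up to $O(\epsilon^2)$.

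\section{Holographic energy-momentum tensor}

We now compute $\Phi$ in Einstein gravity with unit AdS radius. The bulk metric has the form $g_{AB}dx^Adx^B+b^2d\Sigma_n^2$, with $g_{AB}$ three-dimensional. For $\epsilon=0$ it is pure AdS,
\begin{equation}
ds^2=d\rho^2+\sinh^2\!\rho\;ds^2_{dS_2}+\cosh^2\!\rho\;d\Sigma_n^2 .
\end{equation}
The two horizons of $dS_2$ join at $\rho=0$ into a single funnel, along which we let $\rho$ run from $-\infty$ to $\infty$. In this section only, we assume that this solution deforms smoothly into a stationary one, regular on the future horizon up to the conformal boundary, and static when $\kappa_1=\kappa_2$.

Consider first the term linear in $\kappa_1-\kappa_2$ around a static funnel of surface gravity $\kappa$. As in the method of Donos and Gauntlett \cite{DG}, the constraint equations on the horizon are enough to find it. Let $\xi=\partial_\tau$ be the Killing vector and $\rho$ the proper length along the funnel. The metric induced on the horizon is
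\begin{equation}
(d\rho-v\,d\tau)^2+b(\rho)^2d\Sigma_n^2 ,
\end{equation}
where $v(\rho)$ is of first order. The generator $\ell=\xi+v\,\partial_\rho$ obeys $\nabla_\ell\ell=\kappa_\ell\,\ell$, and its deformation tensor $\theta_{ab}$ has eigenvalue $v'$ once and $vb'/b$ $n$ times. The vacuum Raychaudhuri and Damour equations are \cite{GJ}
\begin{equation}
\ell(\theta)=\kappa_\ell\theta-\theta_{ab}\theta^{ab},\qquad
\mathcal L_\ell\Omega_a+\theta\,\Omega_a=D_a(\kappa_\ell+\theta)-D^b\theta_{ab},
\end{equation}
with $\Omega_a$ the rotation one-form. By stationarity $\ell(\theta)=v\theta'$ is of second order, so the first equation gives $\theta=0$. The two equations then reduce to
\begin{equation}\label{stokes}
v=\frac{\mathcal A}{b^n},\qquad (\kappa_\ell-v\Omega_\rho)'=-n\,\frac{b''}{b}\,v ,
\end{equation}
with $\mathcal A$ constant. At the two ends $v\to0$, $\Omega_\rho$ is bounded, and the conformal compactification changes $\kappa_\ell$ by $O(v)$. Hence $\kappa_\ell-v\Omega_\rho$ tends to $\kappa_1$ and $\kappa_2$. Integrating (\ref{stokes}) by parts,
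\begin{equation}\label{resistance}
\kappa_1-\kappa_2=n(n+1)\,\mathcal A\,I,\qquad I=\int_{-\infty}^\infty\frac{b'^2}{b^{n+2}}\,d\rho .
\end{equation}

The constant $\mathcal A$ is related to the flux by the twist of $\xi$. In an Einstein space $*(\xi\wedge d\xi)$ is closed. Writing $\xi\wedge d\xi=\varpi\,\mathrm{vol}_3$, this says that $b^n\varpi$ is constant throughout the bulk. On the horizon $\varpi=2\kappa v$ to first order. Near the boundary we use the Fefferman-Graham expansion \cite{dHSS}, in which $b\simeq1/z$ and the first off-diagonal term is $g_{tx}=16\pi G_Nz^d\langle T_{tx}\rangle/d$, with $dx=dr/f$. It gives $b^n\varpi=16\pi G_N\Phi$. Therefore
\begin{equation}\label{holoflux}
\Phi=\frac{\kappa\mathcal A}{8\pi G_N}=\frac{\kappa\,(\kappa_1-\kappa_2)}{8\pi G_N\,n(n+1)\,I}.
\end{equation}
For $b=\cosh\rho$ one has $n(n+1)I=2\sqrt\pi\,\Gamma(\frac d2)/\Gamma(\frac{d-1}2)$. With the holographic value
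\begin{equation}
C_T=\frac{\Gamma(d+2)}{8\pi^{d/2+1}(d-1)\Gamma(d/2)\,G_N},
\end{equation}
equation (\ref{holoflux}) becomes (\ref{alld}). In four dimensions $I=2/3$ and $c=\pi/8G_N$.

Since $\Phi$ is odd under $r\to-r$, its second-order term is a product of the odd and even parts of $q$. We therefore need only the first-order change of $I$ under a static deformation. Take $n=2$ and define
\begin{equation}
\mu=b^2-1-|\nabla b|^2,\qquad E_{AB}=g_{AB}-\frac{\nabla_A\nabla_Bb}{b},
\end{equation}
which vanish in pure AdS and satisfy $\nabla_A\mu=2bE_{AB}\nabla^Bb$. Einstein's equations are $\nabla^2b=3b+\mu/b$ and $R_{AB}=-2g_{AB}-2E_{AB}$, where $R_{AB}$ is the Ricci tensor of $g_{AB}$. Inserting them in Bochner's identity for $\nabla^2|\nabla b|^2$ gives
\begin{equation}
\nabla^2\mu+\frac{2\mu(1+\mu)}{b^2}=-2b^2E_{AB}E^{AB}.
\end{equation}
To first order, then, $(\nabla^2+2/b^2)\mu=0$ on the Euclidean section $H^3$. The Fefferman-Graham expansion $b=z^{-1}+z(3+\delta K)/12+\dots$ fixes the boundary value $\mu\to\delta K/3$.

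Let $P=(\cosh\rho-\sinh\rho\cos\chi)^{-1}$, where $\chi$ is the angle to a point of the boundary sphere. The relations $\nabla^2P^2=0$, $\nabla^2P=-P$ and $\nabla b\cdot\nabla P=P^2-bP$ show that $P^2+P/b$ solves the linear equation. Since $P^2$ is the Poisson kernel and the angular average of $P/b$ vanishes at infinity,
\begin{equation}
\mu=\int_{S^2}\frac{d^2\hat n}{4\pi}\,\frac{\delta K}{3}\left(P^2+\frac Pb\right).
\end{equation}
This solution is unique, by the maximum principle applied to the ratio of $\mu$ to the positive solution $1+2\rho/\sinh2\rho$. On the funnel, with $\eta=\tanh\rho$, it is
\begin{equation}
\mu=\frac{1-\eta^2}{6}\int_{-1}^1dr\,\delta K\,\frac{2-\eta r}{(1-\eta r)^2}.
\end{equation}

Now write $I=\int\sqrt{b^2-1-\mu}\;b^{-4}|db|$. The integrand vanishes at the neck, so $\delta I=-\frac12\int\mu\,b^{-4}d\rho$, and
\begin{equation}
-\frac{\delta I}{I}=\int_{-1}^1dr\,\delta K\int_{-1}^1\frac{d\eta}{8}\,\frac{(1-\eta^2)^2(2-\eta r)}{(1-\eta r)^2}.
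\end{equation}
Expanding the inner integral in powers of $r$ gives exactly the series (\ref{w1}). The holographic flux is thus
\begin{equation}\label{holo}
\Phi_{\rm AdS}=\frac{c}{8\pi^2}(\kappa_1^2-\kappa_2^2)\left[1+\int_{-1}^1dr\,\delta K\,w_1\right]+O(\epsilon^3).
\end{equation}
No statistical distribution has been used to obtain it.

\section{Radiation energy-momentum tensor and Hawking temperature}

A free field decomposes into two-dimensional fields labelled by harmonics on $H^n$. Its late-time flux is given by Hawking's formula \cite{Hawking,Page,FH}, applied to each horizon:
\begin{equation}\label{landauer}
\Phi=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\gamma(\omega)\left[\langle n_\omega(T_1)\rangle-\langle n_\omega(T_2)\rangle\right],\qquad T_i=\frac{\kappa_i}{2\pi}.
\end{equation}
Here $\gamma$ is the sum, per unit area, of the transmission probabilities $\mathcal T$ of all channels, antiparticles included. Up to $O(\epsilon^3)$ this equals $(T_1-T_2)\,G$, with
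\begin{equation}
G=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\gamma(\omega)\,\partial_T\langle n_\omega\rangle
\end{equation}
evaluated at the mean temperature. We need $G$ through first order. Below, $\Gamma(\alpha\pm\beta)$ stands for $\Gamma(\alpha+\beta)\Gamma(\alpha-\beta)$.

\subsection{Greybody factors}

The spectra on $H^2$ are known \cite{CH}. With $\lambda>0$, they give the following two-dimensional fields.
\begin{itemize}
\item A conformal scalar gives scalars with $m^2=\lambda^2+\frac14+\frac13\delta K$ and density $\lambda\tanh(\pi\lambda)/2\pi$.
\item A Dirac field gives Dirac fields with $m=\lambda$ and density $\lambda\coth(\pi\lambda)/\pi$.
\item A Maxwell field gives two towers of scalars with $m^2=\lambda^2+\frac14$ and the scalar density. The harmonic one-forms add massless scalars with density $1/2\pi$, for which $\mathcal T=1$ in every metric.
\end{itemize}

At $\epsilon=0$ the scalar potential is $(\lambda^2+\frac14)/\cosh^2x$ and the Dirac mass term is $\lambda/\cosh x$. Both barriers are standard solvable ones:
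\begin{equation}
\mathcal T_{\rm scalar}=\frac{\sinh^2\pi\omega}{\mathcal D},\qquad
\mathcal T_{\rm Dirac}=\frac{\cosh^2\pi\omega}{\mathcal D},\qquad
\mathcal D=\frac{\cosh2\pi\omega+\cosh2\pi\lambda}{2}.
\end{equation}
At $T=1/2\pi$ the factor $\omega\,\partial_T\langle n_\omega\rangle$ is $\pi^2\omega^2/\sinh^2\pi\omega$ for bosons and $\pi^2\omega^2/\cosh^2\pi\omega$ for fermions. A channel of either statistics therefore contributes to $G$ the same amount,
\begin{equation}
g(\lambda)=\frac\pi2\int_0^\infty\frac{\omega^2d\omega}{\mathcal D}=\frac{\pi\lambda(1+4\lambda^2)}{12\sinh2\pi\lambda},
\end{equation}
while a massless scalar contributes $1/12$. Integrating over $\lambda$,
\begin{equation}\label{G0}
G_s=\frac1{240\pi},\qquad G_D=\frac1{40\pi},\qquad G_v=\frac{2}{240\pi}+\frac1{24\pi}=\frac1{20\pi}.
\end{equation}
In all three cases $G=c/2\pi$, as section II requires.

In $d$ dimensions the conformal scalar still has $m^2=\lambda^2+\frac14$ at $\epsilon=0$, and its density is $2\Gamma(\frac{n-1}2\pm i\lambda)/[(4\pi)^{n/2}\Gamma(\frac n2)\Gamma(\pm i\lambda)]$. We use Barnes' lemma \cite{AAR},
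\begin{equation}\label{barnes}
\int\frac{d\omega}{2\pi}\,\Gamma(A+i\omega)\Gamma(B+i\omega)\Gamma(C-i\omega)\Gamma(D-i\omega)=\frac{\Gamma(A+C)\Gamma(A+D)\Gamma(B+C)\Gamma(B+D)}{\Gamma(A+B+C+D)},
\end{equation}
where the contour separates the poles of the first two factors from those of the last two. Since $g/\Gamma(\pm i\lambda)=[\Gamma(\frac52\pm i\lambda)-\frac94\Gamma(\frac32\pm i\lambda)]/6\pi$, it gives
\begin{equation}
G_s=\frac{\Gamma(d/2)}{4(4\pi)^{n/2}(d^2-1)}.
\end{equation}
Dividing by (\ref{CTscalar}) and using the universality of $\Phi/C_T$ establishes (\ref{alld}).

\subsection{Curvature correction}

We return to $d=4$. As $G$ is invariant under $r\to-r$, its first variation depends only on the even part of $q$, for which $\kappa_1=\kappa_2=\kappa$. We rescale $t$ so that $\kappa=1$. This takes a factor $\kappa$ out of $G$, which combines with $T_1-T_2$ into $(\kappa_1^2-\kappa_2^2)/4\pi$. The $(t,r)$ metric is then $e^{2\sigma(r)}ds^2_{dS_2}$, with $\sigma$ smooth on $[-1,1]$ and
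\begin{equation}\label{dK}
\delta K=-(\square+2)\,\sigma,\qquad \square=\partial_r\,y\,\partial_r,\qquad y=1-r^2 .
\end{equation}
Each channel thus propagates on $dS_2$, with squared mass shifted by $\delta m^2\equiv\delta(e^{2\sigma}m^2)$.

The inverse transmission amplitude is the Fredholm determinant of the radial problem. Its logarithmic variation is the trace of the perturbation times the resolvent, and the resolvent is the Fourier transform of the retarded propagator. Two points at equal $r$, a time $t$ apart, are separated by a proper time $\varsigma$ with $\sinh^2(\varsigma/2)=y\sinh^2(t/2)$. Define
\begin{equation}
F_h={}_2F_1\!\left(h+i\lambda,h-i\lambda;1;-y\sinh^2\tfrac t2\right).
\end{equation}
The scalar retarded propagator is $\frac12F_{1/2}$. That of the squared Dirac operator is $\frac12\cosh(\varsigma/2)F_1$ times the spinor parallel propagator \cite{CH}, whose trace in the static frame is $2\cosh(t/2)/\cosh(\varsigma/2)$. The Dirac propagator therefore has trace $\lambda\cosh(t/2)F_1$. With $h=\frac12$ for scalars and $h=1$ for spinors, both cases give
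\begin{equation}
\delta\ln\mathcal T=-\int_{-1}^1dr\,\delta m^2\,\mathrm{Re}\,\mathcal R_h,\qquad
\mathcal R_h=\int_0^\infty dt\,e^{i\omega t}\left(\cosh\tfrac t2\right)^{2h-1}F_h .
\end{equation}

All the variations of $G$ can now be written in terms of
\begin{equation}
U_p(y)=\frac\pi4\int_0^\infty d\lambda\,\nu_p(\lambda)\int_{-\infty}^\infty d\omega\,\frac{\omega^2}{\mathcal D}\,\mathcal R_h,\qquad
\nu_p=\frac{\Gamma(p-\frac12\pm i\lambda)\,\Gamma(h\pm i\lambda)}{8\pi^2\,\Gamma(\pm2i\lambda)} .
\end{equation}
We need $p=1,2$ with $h=\frac12$, and $p=\frac32$ with $h=1$:
\begin{equation}
\nu_1=\frac{\lambda\tanh\pi\lambda}{2\pi},\qquad \nu_2=\left(\lambda^2+\tfrac14\right)\nu_1,\qquad \nu_{3/2}=\frac{\lambda^3\coth\pi\lambda}{2\pi}.
\end{equation}

To evaluate $U_p$, take the Mellin transform $\tilde U_p=\int_0^\infty y^{s-1}U_p\,dy$ with $\frac14<\mathrm{Re}\,s<\frac12$, after moving the $\omega$ contour to $\mathrm{Im}\,\omega=\frac14$. No zero of $\mathcal D$ is crossed. All integrals converge absolutely, because $1/\mathcal D$ decays exponentially and $F_h$ falls as the power $-h$ of its argument, up to a logarithm. We use
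\begin{align}
\int_0^\infty dX\,X^{s-1}\,{}_2F_1(\alpha,\beta;1;-X)&=\frac{\Gamma(s)\Gamma(\alpha-s)\Gamma(\beta-s)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(1-s)},\\
\int_0^\infty dt\,\frac{e^{i\omega t}}{\sinh^{2s}(t/2)}&=\frac{4^s\,\Gamma(1-2s)\Gamma(s-i\omega)}{\Gamma(1-s-i\omega)},
\end{align}
with one integration by parts in $t$ when $h=1$. Setting $u=s+\frac12-h$, they give
\begin{equation}
\tilde{\mathcal R}_h=\frac{\Gamma(s)\Gamma(\frac12-s)}{\sqrt\pi}\,\frac{\Gamma(h-s\pm i\lambda)}{\Gamma(h\pm i\lambda)}\,(-i\omega)^{2h-1}\frac{\Gamma(u-i\omega)}{\Gamma(1-u-i\omega)} .
\end{equation}

Because $\pi^2/\mathcal D=\Gamma(\frac12+i\omega\pm i\lambda)\Gamma(\frac12-i\omega\pm i\lambda)$, the $\lambda$ integral is the de Branges-Wilson integral \cite{AAR},
\begin{equation}\label{wilson}
\int_0^\infty\frac{d\lambda}{2\pi}\,\frac{\prod_{j=1}^4\Gamma(\alpha_j\pm i\lambda)}{\Gamma(\pm2i\lambda)}=\frac{\prod_{j<k}\Gamma(\alpha_j+\alpha_k)}{\Gamma(\alpha_1+\dots+\alpha_4)},\qquad \mathrm{Re}\,\alpha_j>0,
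\end{equation}
with parameters $\frac12-u$, $\frac12+i\omega$, $\frac12-i\omega$ and $p-\frac12$. It leaves
\begin{equation}
\tilde U_p=\frac{\Gamma(s)\Gamma(\frac12-s)}{8\pi^{3/2}(p-u)}\int\frac{d\omega}{2\pi}\,\omega^2(-i\omega)^{2h-1}\,\Gamma(p\pm i\omega)\Gamma(u-i\omega)\Gamma(1-u+i\omega).
\end{equation}
We expand $\omega^2(-i\omega)^{2h-1}=\sum_k e_k\,(p+i\omega)_k$ in rising factorials and apply (\ref{barnes}) to each term:
\begin{equation}
\tilde U_p=\frac{\Gamma(s)\Gamma(\frac12-s)}{8\pi^{3/2}}\,\Gamma(p\pm u)\sum_{k\geq0} e_k\frac{(p+u)_k}{2p+k}.
\end{equation}
For $h=\frac12$ the coefficients are $e_k=(-p^2,\,2p+1,\,-1)$, and the sum is $s(1-s)/(2p+2)$. For $h=1$ they are $e_k=(-\frac{27}8,\frac{49}4,-\frac{15}2,1)$, and the sum is $(s-1)(8s^2-16s+3)/48$.

The function in (\ref{weights}) can be written as $L=\int_0^1d\eta/(1-\eta^2+y\eta^2)$, so its transform is $\tilde L=\sqrt\pi\,\Gamma(s)\Gamma(\frac12-s)/(2\sin\pi s)$. The operator $\vartheta=-y\,\partial_y$ acts on transforms as multiplication by $s$. Therefore
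\begin{equation}\label{U}
U_1=\frac{\vartheta^2(1-\vartheta)}{16\pi}L,\qquad
U_2=\frac{\vartheta^2(1-\vartheta)^2(1+\vartheta)}{24\pi}L,\qquad
U_{3/2}=-\frac{\vartheta(1-\vartheta)^2(8\vartheta^2-16\vartheta+3)}{192\pi}L .
\end{equation}

It remains to trade $\sigma$ for $\delta K$. On functions of $y$ one has $\square+2=4y^{-1}\vartheta^2+2(1-\vartheta)(1+2\vartheta)$. Moreover $y^{-1}\vartheta=(\vartheta-1)y^{-1}$, and $L$ satisfies the hypergeometric equation $y^{-1}\vartheta^2L=(1-\vartheta)(\frac12-\vartheta)L$. Let $Q$ be a polynomial with $Q(0)=0$, so that $Q(\vartheta)L$ has no logarithmic divergence at the horizons. Integrating (\ref{dK}) by parts produces no boundary terms, and gives
\begin{equation}\label{parts}
\int dr\,\delta K\,Q(\vartheta)L=-2\int dr\,\sigma\,(1-\vartheta)\big[(1-2\vartheta)Q(\vartheta-1)+(1+2\vartheta)Q(\vartheta)\big]L .
\end{equation}

\subsection{Thermal radiation of vector and scalar fields}

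The two massive towers of the Maxwell field have $\delta m^2=2\sigma(\lambda^2+\frac14)$, so $\delta G_v=-4\int\sigma\,U_2\,dr$. For $Q=\vartheta(1-\vartheta)(1+\vartheta)(2+\vartheta)$ the bracket in (\ref{parts}) is $10\,\vartheta^2(1-\vartheta^2)$. Using (\ref{G0}) and (\ref{U}),
\begin{equation}\label{Gv}
\frac{\delta G_v}{G_v}=\frac16\int dr\,\delta K\,Q(\vartheta)L=\int dr\,\delta K\left(w_1-\tfrac56w_2+\tfrac16w_3\right).
\end{equation}

The scalar has one such tower, together with the shift $\delta K/3$ from its curvature coupling. Hence $\delta G_s=\frac12\delta G_v-\frac13\int\delta K\,U_1\,dr$, that is,
\begin{equation}\label{Gs}
\frac{\delta G_s}{G_s}=\int dr\,\delta K\,(w_1+w_3).
\end{equation}

\subsection{Thermal radiation of Dirac fields}

Here $\delta m^2=2\sigma\lambda^2$, and counting antiparticles gives $\delta G_D=-8\int\sigma\,U_{3/2}\,dr$. For $Q=\vartheta(1-\vartheta)(1+\vartheta)(7-4\vartheta)$ the bracket in (\ref{parts}) is $-5\,\vartheta(1-\vartheta)(8\vartheta^2-16\vartheta+3)$. Therefore
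\begin{equation}\label{GD}
\frac{\delta G_D}{G_D}=\frac16\int dr\,\delta K\,Q(\vartheta)L=\int dr\,\delta K\left(w_1+\tfrac56w_2-\tfrac23w_3\right).
\end{equation}

By (\ref{charges}), the pair $(t_2,t_4)$ is $(-5,\frac54)$ for the vector, $(0,\frac{15}2)$ for the scalar and $(5,-5)$ for the Dirac field. Equations (\ref{G0}) and (\ref{Gv})--(\ref{GD}) thus show that (\ref{main}) holds for each free field. Its right side is linear in $c$, $ct_2$ and $ct_4$, and so in $n_s,n_D,n_v$. By (\ref{reduction}), it holds for every four-dimensional CFT.

\subsection{Hawking temperature}

At large $N$, the free $\mathcal N=4$ theory has $6N^2$ scalars, $2N^2$ Dirac fields and $N^2$ vectors. Equation (\ref{charges}) gives $c=N^2/4$ and $t_2=t_4=0$. Its radiation flux is therefore identical to the holographic flux (\ref{holo}), including the whole function $w_1(r)$. This is what the known equality of the three-point functions at weak and strong coupling \cite{AF} demands. Since the two calculations share no step, their agreement also checks the reduction (\ref{reduction}).

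We can now identify the temperature in the manner of \cite{Diaz}, by treating it as unknown on the radiation side. At $\epsilon=0$ the integral (\ref{wilson}) gives
\begin{equation}
\gamma_s=\frac{\omega^2}{4\pi},\qquad \gamma_D=\frac{\omega^2+\frac14}{\pi},\qquad \gamma_v=\frac{\omega^2+1}{2\pi}.
\end{equation}
A horizon at temperature $T$ then sends to the other one the power $N^2(\pi^2T^4/8+T^2/16)$ per unit area. We write $T_i=\alpha\kappa_i/2\pi$ and equate the net flux with (\ref{holo}) at first order:
\begin{equation}
\frac{N^2(\alpha^4+\alpha^2)}{32\pi^2}\,(\kappa_1-\kappa_2)=\frac{N^2}{16\pi^2}\,(\kappa_1-\kappa_2).
\end{equation}
The only positive root is $\alpha=1$, so
\begin{equation}
T_i=\frac{\kappa_i}{2\pi}.
\end{equation}
The factor $3/4$ between the strongly coupled and free plasmas in flat space \cite{GKP} does not appear.

\section{Conclusions}

The Hawking flux between two nearly conformally flat hyperbolic black holes is fixed by central charges. At first order it is proportional to $C_T$ in every dimension, which extends the two-dimensional law. In four dimensions, equation (\ref{main}) gives it through second order for any radial profile and any CFT. For $\mathcal N=4$ super-Yang-Mills theory the holographic and radiation tensors carry the same flux, and AdS$_5$/CFT$_4$ yields the Hawking temperature.

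As an application, consider the two Schwarzschild-AdS$_4$ black holes of section II, with small masses $M_1$ and $M_2$. On each side $\delta K=6M_i|r|$. The metric is smooth at the junction if $M_1=-M_2$. Otherwise we round off the junction, and the coefficients in (\ref{main}) have a finite limit as the rounding is removed. Since $(1-\vartheta)F=\partial_y(yF)$ for any $F$, the integrals $\int_{-1}^1|r|\,w_k\,dr$ are the values of $\vartheta(1-\vartheta)^{k-1}L$ at $r=0$, namely $\frac13$, $\frac4{15}$ and $\frac4{21}$. Thus
\begin{equation}
\Phi=\frac{c}{8\pi^2}(\kappa_1^2-\kappa_2^2)\,\big[1+Z\,(M_1+M_2)\big]+O(M^3),\qquad Z=1+\frac{2t_2}{15}+\frac{8t_4}{105}.
\end{equation}
The conformal collider bounds state that $n_s,n_D,n_v\geq0$ \cite{HM,HLMPR}. Every unitary theory therefore obeys $3/7\leq Z\leq11/7$, with the ends attained by the Maxwell field and by the scalar. The Euler anomaly coefficient satisfies $a/c=1-t_2/6-4t_4/45$, so
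\begin{equation}
Z=1+\frac45\,\frac{c-a}{c}+\frac{8\,t_4}{1575}.
\end{equation}
The trace anomaly thus determines the four-dimensional flux at first order, but not at second order.

These results are perturbative, and they concern noncompact hyperbolic horizons. They do not give the luminosity of an asymptotically flat Schwarzschild black hole, whose Weyl curvature is not small. At third order the four-point function of $T_{\mu\nu}$ enters, and this depends on the coupling. That is the first order at which the Hawking fluxes of the free and strongly coupled $\mathcal N=4$ theories can differ, and it is the natural next term to compute.

\end{document}
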